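\documentclass{amsart}
\usepackage{amscd}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Bcy}{B^{\mathrm{cy}}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\Aut}{\operatorname{Aut}}
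\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\xl}{\xleftarrow}

\begin{document}

\title[Homotopy fixed points and idempotent completion]{Homotopy fixed points of the cyclic bar construction and idempotent completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy fixed points of the cyclic bar construction of an arbitrary small topological category under the circle group and the Frobenius operators. The answer depends only on the space of objects of the idempotent completion. This removes the groupoid hypothesis from a theorem of Schlichtkrull. The calculation holds for every nontrivial monoid of Frobenius operators, and we show that it fails for the trivial one.
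\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be the multiplicative monoid of positive integers and let $\T$ be the circle group. The cyclic bar construction $\Bcy(\C)$ of a small topological category carries an action of $N\ltimes\T$. Schlichtkrull \cite[Theorem~1]{Sch} constructs a natural map
\begin{equation}\label{Schmap}
\Bcy(\C)^{h(N\ltimes\T)}\to \Map(BN,B\C)
\end{equation}
and proves that it is a weak homotopy equivalence when $\C$ is groupoid-like, meaning that $\pi_0\C$ is a groupoid. This result links algebraic K-theory to the cyclic bar construction in his definition of the cyclotomic trace. Here we compute the left hand side of (\ref{Schmap}) for every $\C$.

\subsection{The homotopy fixed points}
An action of $N\ltimes\T$ consists of a $\T$-action and Frobenius operators $F_r$, $r\in N$, satisfying
\[
F_1=\id,\qquad F_rF_s=F_{rs},\qquad F_r(z^rx)=zF_r(x).
\]
It restricts to an action of $M\ltimes H$ for each submonoid $M\subseteq N$ and each closed subgroup $H\subseteq\T$.

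We regard $\C$ as an $\infty$-category and write $\C^\natural$ for its idempotent completion, the $\infty$-category of retracts of representable presheaves of spaces. For an ordinary category this is the Karoubi envelope. We write $\iota\D$ for the space of objects of an $\infty$-category $\D$, that is, the classifying space of its subcategory of equivalences.

\begin{maintheorem}\label{main}
Let $\C$ be any small topological category and let $M\neq\{1\}$ be a submonoid of $N$. There is a natural chain of weak homotopy equivalences
\[
\Bcy(\C)^{h(M\ltimes\T)}\simeq\Map(BM,\iota\C^\natural).
\]
\end{maintheorem}

If $\C$ is groupoid-like, then $\iota\C^\natural\simeq B\C$, and the case $M=N$ gives Schlichtkrull's formula. If $M$ is generated by a prime, the right hand side is the free loop space of $\iota\C^\natural$. The theorem also tells us exactly when (\ref{Schmap}) is an equivalence.

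\begin{corollary}\label{criterion}
The map \textup{(\ref{Schmap})} is a weak homotopy equivalence if and only if the canonical map $\iota\C^\natural\to B\C^\natural\simeq B\C$ is one.
\end{corollary}

This condition is strictly weaker than being groupoid-like, see Example \ref{ordinals}.

\begin{example}
Let $\C$ be the category of finitely generated free modules over a ring, with all homomorphisms as morphisms. It has a zero object, so the target of (\ref{Schmap}) is contractible. Theorem \ref{main} gives
\[
\Bcy(\C)^{h(N\ltimes\T)}\simeq\coprod_{[P]}\Map(BN,B\Aut(P)),
\]
where $[P]$ runs through the isomorphism classes of finitely generated projective modules. Thus the fixed points discard the non-invertible homomorphisms and recover the projective modules.
\end{example}

\subsection{Inverting an endomorphism}
A vertex of $\Bcy(\C)$ is an endomorphism $f\co c\to c$. The presheaf
\[
c[f^{-1}]=\colim\big(c\xr{f}c\xr{f}c\to\cdots\big)
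\]
has an automorphism induced by $f$, and so determines a free loop in the space of presheaves. Let $\SE(\C)$ be the union of the components of the free loop space that arise in this way. For an ordinary category, $\pi_0\SE(\C)$ is the set of shift equivalence classes of endomorphisms, which explains the notation. We extend this construction to an $N\ltimes\T$-equivariant map
\[
\theta\co\Bcy(\C)\to\SE(\C)
\]
and deduce Theorem \ref{main} from the following result.

\begin{maintheorem}\label{thetatheorem}
Let $\C$ be any small topological category.
\begin{enumerate}
\item[(i)] For each $r\geq2$, the map $\theta$ induces a weak homotopy equivalence between the mapping telescopes of $F_r$.
\item[(ii)] For each submonoid $M\neq\{1\}$ of $N$ and each closed subgroup $H$ of $\T$, it induces a weak homotopy equivalence
\[
\Bcy(\C)^{h(M\ltimes H)}\xr{\sim}\SE(\C)^{h(M\ltimes H)}.
\]
\end{enumerate}
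\end{maintheorem}

The condition on $M$ cannot be dropped from either theorem.

\begin{maintheorem}\label{sharp}
For each closed subgroup $H$ of $\T$ there is a finite commutative monoid $\Pi$ such that $\Bcy(\Pi)^{hH}$ and $\SE(\Pi)^{hH}$ are not weakly equivalent. For the monoid $\Pi=\{1,x,0\}$ with $x^2=0$, the space $\Bcy(\Pi)^{h\T}$ has nonzero homotopy groups in arbitrarily high degrees, whereas $\iota\Pi^\natural$ is equivalent to two points.
\end{maintheorem}

\subsection{Relation to earlier work}
The operators $F_r$ come from the work of B\"okstedt-Hsiang-Madsen \cite{BHM} and from Goodwillie's epicyclic category, as developed by Burghelea-Fiedorowicz-Gajda \cite{BFG}. There are $\infty$-categorical treatments by Nikolaus-Scholze \cite[Section IV.3]{NS} and McCandless \cite{McC}. Ayala, Mazel-Gee, and Rozenblyum \cite{AMR} construct the action for every $\infty$-category $\C$, together with a map from $\iota\C$ to the homotopy fixed points, which they call the non-stable cyclotomic trace. An earlier arXiv version of \cite{AFMR} works out examples, including the category generated by an idempotent and the free monoids. We know of no previous calculation of the fixed points for general $\C$.

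The idea behind Theorem \ref{thetatheorem}(i) comes from symbolic dynamics. For a category of matrices, $\pi_0\Bcy(\C)$ is the set of strong shift equivalence classes of Williams \cite{Wi}, and $\Bcy(\C)$ is essentially Wagoner's space of strong shift equivalences. Wagoner \cite{W2} compares the latter with a space of shift equivalences and proves that the two agree over a principal ideal domain. Over the non-negative integers they differ already on $\pi_0$, by Kim-Roush \cite{KR}. It is classical that shift equivalent matrices have strong shift equivalent powers \cite[Chapter~7]{LM}, and Wagoner \cite{W1} uses passage to high powers to study automorphisms of subshifts. Theorem \ref{thetatheorem}(i) establishes this principle for all homotopy groups and all categories. The localization used in Section \ref{shiftsection} is an $\infty$-categorical form of a construction of Szymczak \cite{Sz}.

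\subsection*{Organization of the paper}
Section \ref{episection} describes the cyclic bar construction in terms of epicyclic spaces. The map $\theta$ is defined in Section \ref{thetasection}, and its fibers are analyzed in Section \ref{fibersection}. In Section \ref{fixsection} we show that an equivalence of Frobenius telescopes gives an equivalence of homotopy fixed points. The main theorems are proved in Section \ref{proofsection}.

\section{Epicyclic spaces}\label{episection}
This section collects standard material in the form that we need.

\subsection{Conventions}
As in \cite{Sch}, a topological category has a discrete set of objects, and its identity morphisms are non-degenerate base points. Apart from the point-set definition of the action, we use the language of $\infty$-categories \cite{L}. Limits, colimits, and fibers are homotopical, and an equivalence of spaces is a weak homotopy equivalence. We write $\Hom(a,b)$ for morphism spaces and put $\Map(I,\D)=\iota\Fun(I,\D)$.

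For a topological monoid $G$, we work in the $\infty$-category of $G$-spaces in which the equivalences are detected on underlying spaces. For a semidirect product there is a natural equivalence
\begin{equation}\label{iterated}
X^{h(G\ltimes K)}\simeq(X^{hK})^{hG},
\end{equation}
see \cite[Section 2.3]{Sch}.

The telescope of a self-map $F$ of $X$ is denoted $X[F^{-1}]$. We often use that sequential colimits of spaces commute with finite limits. The colimit of a sequence of nonempty spaces is contractible if and only if every map from a finite complex into one of the terms becomes null-homotopic in a later term.

\subsection{The cycle categories}
Let $Z_k$ be the category with objects $0,\dots,k$ in which a morphism $i\to j$ is an integer $n\geq0$, required to be positive if $i<j$. We call $n$ the \emph{label} of the morphism, and composition adds labels. The morphisms labeled $0$ form a subcategory
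\[
A_k=(k\to k-1\to\dots\to0),
\]
and $Z_k$ is obtained from $A_k$ by freely adjoining the morphism $0\to k$ labeled $1$. This also holds in $\infty$-categories, see \cite[Section 1.2]{AMR}. Hence the fiber of
\begin{equation}\label{restriction}
\Map(Z_k,\D)\to\Map(A_k,\D)
\end{equation}
over a string $d_k\to\dots\to d_0$ is $\Hom(d_0,d_k)$. An order preserving map $[k]\to[l]$ defines a label preserving functor $Z_k\to Z_l$. Thus $A_\bullet\subseteq Z_\bullet$ are cosimplicial categories, and $|\Map(A_\bullet,\D)|\simeq B\D$.

Each $BZ_k$ is equivalent to a circle. The epicyclic category $\tilde\Lambda$ has objects the $Z_k$ and morphisms the functors of positive degree, and the functors of degree one form the cyclic category. An \emph{epicyclic space} is a contravariant functor $X_\bullet$ from $\tilde\Lambda$ to spaces. (This is the terminology of \cite{BFG} and \cite{McC}; the word has a different meaning in \cite{Sch}.) The coverings $Z_{r(k+1)-1}\to Z_k$ define a map $\Delta_r$ from $X_\bullet$ to its edgewise subdivision $\sd_rX_\bullet$. With $D_r$ the homeomorphism of \cite[Lemma 1.1]{BHM}, the operators
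\[
F_r\co|X_\bullet|\xr{\Delta_r}|\sd_rX_\bullet|\xr{D_r}|X_\bullet|
\]
and the cyclic structure give a natural $N\ltimes\T$-action on $|X_\bullet|$, see \cite{BFG}. If $X_k$ is the space $\Bcy_k(\C)$ of strict functors $Z_k\to\C$, this is the action of \cite[Section 4.2]{Sch}.

Multiplication of labels by $r$ is a cosimplicial functor $\varphi_r\co Z_\bullet\to Z_\bullet$. We write $\bar F_r$ for the self-map of $|X_\bullet|$ that it induces. It is obtained from $F_r$ by replacing $D_r$ with the map $\bar D_r$ induced by the inclusion of $[k]$ as the last block of $[r(k+1)-1]$. Linear interpolation gives a natural homotopy from $D_r$ to $\bar D_r$, see \cite[Section 6.3]{Sch}. Therefore
\begin{equation}\label{Fbar}
F_r\simeq\bar F_r,\quad\text{by a homotopy natural in }X_\bullet.
\end{equation}

Homotopy coherent diagrams on $\tilde\Lambda$ can be rectified \cite[Proposition 4.2.4.4]{L}. After replacing each space by the realization of its singular complex, we may therefore view realization as a functor from the $\infty$-category of epicyclic spaces to that of $N\ltimes\T$-spaces.

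\subsection{An invariant model}
The nerve of $\C$ maps to the associated complete Segal space. This gives a map of epicyclic spaces $\Bcy_\bullet(\C)\to\Map(Z_\bullet,\C)$.

\begin{lemma}\label{comparison}
The induced map $\Bcy(\C)\to|\Map(Z_\bullet,\C)|$ is an equivalence of $N\ltimes\T$-spaces.
\end{lemma}
\begin{proof}
We use the Dennis-Waldhausen argument, compare \cite{BM}. For maps of spaces $O\to\iota\C$ and $O'\to\iota\C$ that are surjective on components, put
\begin{align*}
X^O_k&=\Map(Z_k,\C)\times_{(\iota\C)^{k+1}}O^{k+1},\\
X^{O,O'}_{k,l}&=\Map(Z_{k+1+l},\C)\times_{(\iota\C)^{k+l+2}}\big(O^{k+1}\times (O')^{l+1}\big).
\end{align*}
The second is a bisimplicial space by concatenation of ordered sets, and it has natural augmentations to $X_k^O$ and to $X_l^{O'}$.

Fix $k$ and a string $c_k\to\dots\to c_0$ with its objects lifted to $O$. Over this string, the first augmentation is the composition map from the simplicial space of strings
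\[
c_0\to d_l\to\dots\to d_0\to c_k,\qquad d_j\text{ lifted to }O',
\]
to $\Hom(c_0,c_k)$. A lift of $c_0$ to $O'$ provides an extra degeneracy. So the first augmentation realizes to an equivalence, and by symmetry so does the second.

The second augmentations show that $|X^{O,O}|\to|X^{\iota\C,O}|$ is an equivalence. The first then show that $|X^O|\to|X^{\iota\C}|$ is an equivalence. When $O$ is the set of objects of $\C$, this is the map in the lemma.
\end{proof}

From now on we identify $\Bcy(\C)$ with $|\Map(Z_\bullet,\C)|$. For a space $Y$, viewed as an $\infty$-groupoid, put $LY=|\Map(Z_\bullet,Y)|$. All the simplicial structure maps are equivalences, so $LY$ is equivalent to the free loop space $\Map(Z_0,Y)$. The constant functors give an equivariant map $Y\to LY$, where $N\ltimes\T$ acts trivially on $Y$.

\begin{lemma}\label{loops}
The resulting $N$-equivariant map $Y\to(LY)^{h\T}$ is an equivalence.
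\end{lemma}
\begin{proof}
The map is a section of the composite $(LY)^{h\T}\to LY\to Y$, where the last map comes from (\ref{restriction}). By Lemma \ref{comparison} we may identify this composite with $\Bcy(\mathcal G)^{h\T}\to B\mathcal G$ for a groupoid-like model $\mathcal G$ of $Y$. The latter is an equivalence because the $\T$-map $\Bcy(\mathcal G)\to\Map(\T,B\mathcal G)$ is one, see \cite{G} and the first lemma of \cite[Section 6]{Sch}.
\end{proof}

\section{The space of shift equivalences}\label{thetasection}
In this section we construct $\theta$ and determine the constant loops in its target. Let $\E$ be the $\infty$-category of $\omega_1$-compact presheaves of spaces on $\C$. It is essentially small, contains $\C^\natural$, and is closed under countable colimits. The functor $\Hom(c,-)$ preserves these colimits for each object $c$ of $\C$.

\subsection{Reflections}\label{reflectionsection}
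Let $I$ be one of the categories $Z_k$ or $Z_k\times Z_0$. Its morphisms have labels in $\Z^d$, with $d=1$ or $d=2$. Let $\tilde I$ be the poset of pairs $(i,a)$, where $i$ is an object of $I$ and $a\in\Z^d$, and where $(i,a)\leq(j,b)$ if $b-a$ is the label of a morphism $i\to j$. This poset is isomorphic to $\Z$ or to $\Z\times\Z$, and it is the universal cover of $I$. For a functor $x\co I\to\E$ we put
\[
x_\infty=\colim\big(\tilde I\to I\xr{x}\E\big).
\]

Call a functor $I\to\E$ \emph{locally constant} if it inverts all morphisms. The inclusion of the locally constant functors has a left adjoint, given by left Kan extension along $I\to BI$. Since the fiber of $I\to BI$ is $\tilde I$, the Kan extension of $x$ has value $x_\infty$. We call $\eta\co x\to y$ a \emph{reflection} if it is initial among the maps from $x$ to locally constant functors. Equivalently, $y$ is locally constant and $x_\infty\to y_\infty$ is an equivalence.

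Let $R(I)\subseteq\Map(I\times[1],\E)$ be the union of the components consisting of reflections. Taking source and target gives maps
\begin{equation}\label{span}
\Map(I,\E)\xl{\sim}R(I)\to\Map(I,\iota\E).
\end{equation}

A functor $u\co J\to I$ between two of our categories is \emph{admissible} if, for a lift $\tilde u\co\tilde J\to\tilde I$, every element of $\tilde I$ lies below an element in the image of $\tilde u$. Since the posets are directed, $\tilde u$ is then cofinal, and so restriction along $u$ preserves reflections. Thus $R$ is a subfunctor of $\Map(-\times[1],\E)$ on the category of admissible functors. In particular, (\ref{span}) defines a transformation
\[
\theta\co\Map(I,\E)\to\Map(I,\iota\E)
\]
that is natural on this category, with all higher coherences. Every morphism of $\tilde\Lambda$ is admissible, and so is its product with $Z_0$. Restricting to functors with values in $\C$ and realizing, we get an $N\ltimes\T$-map $\Bcy(\C)\to L(\iota\E)$.

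\begin{definition}
The $N\ltimes\T$-space $\SE(\C)$ is the union of the components of $L(\iota\E)$ that meet the image of this map. We write $\theta\co\Bcy(\C)\to\SE(\C)$ for the resulting equivariant map.
\end{definition}

The construction is natural in $\C$, since left Kan extension of presheaves preserves colimits and hence reflections.

\subsection{The category of endomorphisms}\label{shiftsection}
For an $\infty$-category $\D$, put $\End(\D)=\Fun(Z_0,\D)$. Its objects are pairs $e=(c,f)$ with $f\co c\to c$. Addition of labels $Z_0\times Z_0\to Z_0$ gives an action
\begin{equation}\label{action}
\End(\D)\times Z_0\to\End(\D),
\end{equation}
natural in $\D$. The generator of $Z_0$ defines a natural endomorphism $t$ of the identity functor of $\End(\D)$. The morphism underlying $t\co(c,f)\to(c,f)$ is $f$. We also write $t$ for postcomposition with $t$ on morphism spaces.

Let $\mathcal R\subseteq\End(\Fun([1],\E))$ be the full subcategory of reflections whose source lies in $\End(\C)$. The source and target functors
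\begin{equation}\label{qspan}
\End(\C)\xl{\sim}\mathcal R\to\End(\E)
\end{equation}
commute with the action (\ref{action}). They define a functor $q\co\End(\C)\to\End(\E)$ commuting with the action, and a natural reflection $\eta\co e\to qe$. The morphism $t$ is invertible on $qe$. For any object $z$ of $\End(\E)$, the object of $\E$ underlying $z[t^{-1}]$ is $z_\infty$. Hence $\eta$ induces an equivalence
\begin{equation}\label{qtelescope}
e[t^{-1}]\xr{\sim}(qe)[t^{-1}]\simeq qe.
\end{equation}

\begin{lemma}\label{fractions}
For objects $e$ and $e'$ of $\End(\C)$, the functor $q$ induces an equivalence
\[
\Hom(e,e')[t^{-1}]\xr{\sim}\Hom(qe,qe')[t^{-1}]\simeq\Hom(qe,qe'),
\]
natural in $e$.
\end{lemma}
\begin{proof}
For $e=(c,f)$ and $z=(d,g)$, the space $\Hom(e,z)$ is the equalizer of the self-maps $f^*$ and $g_*$ of $\Hom(c,d)$. So $\Hom(e,-)$ preserves sequential colimits in $\End(\E)$.

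The morphism space in $\mathcal R$ between the reflections of $e$ and $e'$ is the pullback of
\[
\Hom(e,e')\to\Hom(e,qe')\leftarrow\Hom(qe,qe').
\]
This description is natural in the second reflection, and so is compatible with $t$. The right hand map is an equivalence by the universal property of $\eta$. The left hand map is an equivalence on telescopes by (\ref{qtelescope}) and the first paragraph. Hence both projections from the pullback are equivalences on telescopes.
\end{proof}

Let $\W\subseteq\End(\C)$ be the subcategory containing all objects and the morphisms inverted by $q$. It contains the morphisms $t$. Put $Y=\Map(Z_0,\iota\E)$, the space of locally constant objects of $\End(\E)$. Then $q$ restricts to a functor $\W\to Y$. Passing to the components of equivalences in Lemma \ref{fractions} gives
\begin{equation}\label{Wfractions}
\Hom_\W(e,e')[t^{-1}]\xr{\sim}\Hom_Y(qe,qe')[t^{-1}]\simeq\Hom_Y(qe,qe').
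\end{equation}

\begin{lemma}\label{BW}
The fibers of $B\W\to Y$ are empty or contractible.
\end{lemma}
\begin{proof}
It suffices to consider the fiber over a point $qe'$. This is the colimit of the presheaf $e\mapsto\Hom_Y(qe,qe')$ on $\W$. By (\ref{Wfractions}) the presheaf is a sequential colimit of representable presheaves, and each of these has contractible colimit.
\end{proof}

\subsection{Constant loops}
Every component of $\Bcy(\C)$ contains a vertex. Under the equivalence $L(\iota\E)\simeq Y$, the space $\SE(\C)$ therefore corresponds to the components of the objects $qe$.

\begin{lemma}\label{retracts}
The constant loop at an object $P$ of $\E$ belongs to $\SE(\C)$ if and only if $P$ belongs to $\C^\natural$.
\end{lemma}
\begin{proof}
Suppose that $c$ is in $\C$ and that $i\co P\to c$ and $p\co c\to P$ satisfy $pi\simeq\id$. These two morphisms define a functor $Z_1\to\E$ with faces $(c,ip)$ and $(P,pi)\simeq(P,\id)$. Applying $\theta$ gives a path in $L(\iota\E)$ from $q(c,ip)$ to the constant loop at $P$.

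Conversely, suppose that $qe$ is equivalent to the constant functor at $P$, where $e=(c,f)$. On a constant functor $t$ is the identity, so $t\simeq\id$ on $qe$. By Lemma \ref{fractions} there is an $n$ such that $t^{n+1}\simeq t^n$ in $\Hom(e,e)$. Using this homotopy, the maps $t^n\co e\to e$ on the successive terms of the telescope (\ref{qtelescope}) assemble to a map $s\co qe\to e$ with $s\eta\simeq t^n$. Then
\[
\eta s\eta\simeq\eta t^n\simeq t^n\eta\simeq\eta,
\]
so $\eta s\simeq\id$ by the universal property of $\eta$. Thus $P$ is a retract of $c$.
\end{proof}

\begin{remark}
It matters that the homotopy $t^{n+1}\simeq t^n$ takes place in $\End(\C)$. A homotopy $f^2\simeq f$ in $\C$ does not suffice to split $f$, see \cite{FH}. The argument above is a relative of Lurie's observation that one further coherence does suffice, for which see \cite{Shu}.
\end{remark}

\section{Frobenius operators on the fibers of $\theta$}\label{fibersection}
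In this section we factor $\bar F_r$ through the cyclic bar construction of $\W$. There, raising to a power is replaced by repeated composition with $t$, and we can apply (\ref{Wfractions}).

\subsection{A factorization of the Frobenius operators}
Consider the cosimplicial functors
\[
Z_\bullet\xr{\delta}Z_\bullet\times Z_0\xr{\tau}Z_\bullet\times Z_0\xr{\sigma}Z_\bullet
\]
that are the identity on objects and are given on labels by
\[
\delta(n)=(n,n),\qquad\tau(n,m)=(n,n+m),\qquad\sigma(n,m)=n+m.
\]
Their lifts to the universal covers are given by the same formulas, so they are admissible. For $r\geq2$ we have
\begin{equation}\label{factorization}
\varphi_r=\sigma\circ\tau^{r-2}\circ\delta.
\end{equation}

The space $\Map(Z_k,\W)$ is a union of components of $\Map(Z_k\times Z_0,\C)$, and $\Map(Z_k,Y)=\Map(Z_k\times Z_0,\iota\E)$. We need three observations about these spaces.

First, for any $\D$, the operator $\tau^*$ takes a functor $x\co Z_k\to\End(\D)$ to the composite
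\[
Z_k\xr{(x,\,\mathrm{label})}\End(\D)\times Z_0\to\End(\D).
\]
So it covers the identity of $\Map(A_k,\End(\D))$, and on the fibers of (\ref{restriction}) it is composition with $t$. This description is natural in $\D$ and hence compatible with the functors (\ref{qspan}). It also shows that $\tau^*$ preserves $\Map(Z_k,\W)$.

Second, $\sigma^*$ takes $\Map(Z_k,\C)$ into $\Map(Z_k,\W)$. Indeed, the functor $\sigma^*x\co Z_k\to\End(\C)$ takes each endomorphism to a power of $t$, so $q\circ\sigma^*x$ inverts all endomorphisms. Any two objects of $Z_k$ are related by morphisms in both directions, and therefore it inverts all morphisms.

Third, the restriction of $\theta$ to $\Map(Z_k,\W)$ is the map induced by $q$. Indeed, for $x\co Z_k\to\W$ the map $x\to qx$ is initial among the maps to functors on $Z_k\times Z_0$ that invert the morphisms of $Z_0$. Its target is locally constant, so it is a reflection for $Z_k\times Z_0$. Thus, over $\Map(Z_k,\W)$, the diagram (\ref{span}) is the one induced by (\ref{qspan}).

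Put $V=|\Map(Z_\bullet,\W)|$. Naturality of $\theta$ gives a commutative diagram
\begin{equation}\label{ladder}
\begin{CD}
\Bcy(\C)@>\sigma^*>>V@>(\tau^*)^{r-2}>>V@>\delta^*>>\Bcy(\C)\\
@VV\theta V@VV\theta V@VV\theta V@VV\theta V\\
L(\iota\E)@>\sigma^*>>LY@>(\tau^*)^{r-2}>>LY@>\delta^*>>L(\iota\E).
\end{CD}
\end{equation}
By (\ref{factorization}), the outer rectangle is the naturality square for $\bar F_r$.

\begin{lemma}\label{mono}
The fibers of $V[(\tau^*)^{-1}]\to LY[(\tau^*)^{-1}]$ are empty or contractible.
\end{lemma}
\begin{proof}
The first and third observations give a square of simplicial spaces
\[
\begin{CD}
\Map(Z_\bullet,\W)[(\tau^*)^{-1}]@>q>>\Map(Z_\bullet,Y)[(\tau^*)^{-1}]\\
@VVV@VVV\\
\Map(A_\bullet,\W)@>q>>\Map(A_\bullet,Y).
\end{CD}
\]
Over a string $e_k\to\dots\to e_0$, the map of vertical fibers is the equivalence (\ref{Wfractions}) for the pair $(e_0,e_k)$. So the square is cartesian in each degree.

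In the right hand column all simplicial structure maps are equivalences. Since colimits of spaces are stable under base change, the square remains cartesian after realization. The map in the lemma is therefore a base change of $B\W\to Y$, and Lemma \ref{BW} applies.
\end{proof}

\subsection{The Frobenius telescope}
For a point $y$ of $\SE(\C)$, let $\Phi(y)$ be the fiber of $\theta$ over $y$. It is nonempty by the definition of $\SE(\C)$.

\begin{proposition}\label{nilpotence}
For every map $K\to\Phi(y)$ from a finite complex, the composite
\[
K\to\Phi(y)\xr{\bar F_r}\Phi(\bar F_ry)
\]
is null-homotopic for all sufficiently large $r$.
\end{proposition}
\begin{proof}
Let $\Psi_j$ be the fiber of $V\to LY$ over $(\tau^*)^j\sigma^*y$. By (\ref{ladder}), the map $\bar F_r$ factors as
\[
\Phi(y)\to\Psi_0\to\Psi_1\to\dots\to\Psi_{r-2}\to\Phi(\bar F_ry).
\]
The colimit of the $\Psi_j$ is a fiber of the map in Lemma \ref{mono}. It is nonempty, hence contractible. Therefore $K\to\Psi_j$ is null-homotopic for all large $j$.
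\end{proof}

\begin{corollary}\label{telescope}
For each $r\geq2$, the map $\Bcy(\C)[F_r^{-1}]\to\SE(\C)[F_r^{-1}]$ is an equivalence.
\end{corollary}
\begin{proof}
By (\ref{Fbar}) we may replace $F_r$ by $\bar F_r$. Each component of the target contains the image of a point $y$ in some term of the telescope. The fiber over that point is the colimit of
\[
\Phi(y)\to\Phi(\bar F_ry)\to\Phi(\bar F_{r^2}y)\to\cdots.
\]
Since $\varphi_r^m=\varphi_{r^m}$, Proposition \ref{nilpotence} shows that this colimit is contractible.
\end{proof}

\section{Telescopes and homotopy fixed points}\label{fixsection}
The results of this section apply to arbitrary actions. Fix $r\geq2$ and a closed subgroup $H\subseteq\T$. Let $\langle r\rangle\subseteq N$ be the submonoid generated by $r$, and write $G=\langle r\rangle\ltimes H$ and $F=F_r$. We call a space with a self-map $F$ \emph{$F$-null} if its telescope is contractible.

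\begin{lemma}\label{null}
If $X$ is an $F$-null $G$-space, then $X^{hG}$ is contractible.
\end{lemma}
\begin{proof}
We first make a reduction that is valid for each $H$. The $G$-space $X$ is the limit of its Postnikov sections $P_nX$, where $P_{-1}X=*$. These are $F$-null, since $P_n$ commutes with sequential colimits. It suffices to prove by induction that each $(P_nX)^{hG}$ is contractible.

If $(P_{n-1}X)^{hG}$ is contractible, then it provides a $G$-map $*\to P_{n-1}X$. The pullback $X'$ of $P_nX$ along this map is an $F$-null $G$-space, and $(X')^{hG}\simeq(P_nX)^{hG}$. We may therefore assume that $X$ is discrete, or that it is a connected Eilenberg-Mac Lane space $K(\pi,n)$ with $n\geq1$.

\smallskip\noindent\textit{The case $H=\{1\}$.}
Here $X^{hG}$ is the equalizer of $\id$ and $F$. Suppose that $X$ is discrete. It is nonempty, and any two points are identified by a power of $F$. Applied to $x$ and $Fx$, this shows that there is a fixed point. It also shows that the fixed point is unique.

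If $X=K(\pi,n)$, then the equalizer is nonempty because $X$ is connected, and we use one of its points as base point. Now $F$ is an endomorphism of $\pi$, and each element is killed by a power of $F$. The connecting map of the fiber sequence $\Omega X\to X^{hG}\to X$ is, up to inversion,
\[
\pi\to\pi,\qquad a\mapsto aF(a)^{-1}.
\]
This is a bijection, also when $\pi$ is not abelian: its inverse takes $b$ to the finite product $bF(b)F^2(b)\cdots$. Hence $X^{hG}$ is contractible.

\smallskip
This proves the lemma for $H=\{1\}$ and all $X$. By (\ref{iterated}), it remains to show for the other subgroups that $X^{hH}$ is $F$-null when $X$ is discrete or a $K(\pi,n)$. Let $p\co H\to H$ be the $r$th power map. Then $F$ is an $H$-map $p^*X\to X$, and the operator on $X^{hH}$ is the composite
\begin{equation}\label{operator}
X^{hH}\xr{p^*}(p^*X)^{hH}\xr{F_*}X^{hH}.
\end{equation}

\smallskip\noindent\textit{The case of finite $H$.}
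Replacing $r$ by a power does not change the telescopes, so we may assume that $p^2=p$. Then $F$ is also an $H$-map $F'\co p^*X\to p^*X$, and the $m$th iterate of (\ref{operator}) is $F_*\circ(F'_*)^{m-1}\circ p^*$.

For spaces with no homotopy above a fixed degree, homotopy $H$-fixed points can be computed on a finite skeleton of $BH$. They therefore commute with sequential colimits of such spaces, so the telescope of $F'_*$ is contractible. It follows that $X^{hH}$ is nonempty, and that every map into it from a finite complex becomes null-homotopic under an iterate of (\ref{operator}).

\smallskip\noindent\textit{The case $H=\T$.}
If $X$ is discrete, then $X^{h\T}\simeq X$.

Suppose that $X=K(\pi,1)$, and let $\zeta_x\in\pi_1(X,x)$ be the class of the orbit through $x$. The relation $zF(x)=F(z^rx)$ gives $\zeta_{F^mx}=F^m(\zeta_x)^{r^m}$, which is trivial for large $m$. The identity component of the space of self-equivalences of $X$ is a $K(\operatorname{center}(\pi),1)$, so the $\T$-action is classified by this orbit class and is equivalent to the trivial action. Since $B\T$ is simply connected, the forgetful map $X^{h\T}\to X$ is then an equivalence. This map commutes with $F$, so $X^{h\T}$ is $F$-null.

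Finally, suppose that $X=K(\pi,n)$ with $n\geq2$. The space $X^{h\T}$ is the space of sections of the Borel fibration over $B\T$. The groups $H^i(B\T;\pi)$ vanish for odd $i$, and on $H^{2j}(B\T;\pi)\cong\pi$ the operator $F_*p^*$ is $r^jF$. Hence every cohomology class is killed by a power of $F_*p^*$.

The obstruction $o\in H^{n+1}(B\T;\pi)$ to a section satisfies $o=F_*p^*o$ by naturality, so it vanishes. It follows that $\pi_0X^{h\T}$ is a torsor under $H^n(B\T;\pi)$, and that $\pi_iX^{h\T}\cong H^{n-i}(B\T;\pi)$ for $i\geq1$ at every base point. The operator (\ref{operator}) acts as $F_*p^*$ on these homotopy groups and on differences of components. Its telescope is therefore contractible.
\end{proof}

\begin{proposition}\label{fixedpoints}
Let $M\subseteq N$ be a submonoid containing $r$, and let $f\co X\to X'$ be a map of $M\ltimes H$-spaces. If $f$ induces an equivalence of $F_r$-telescopes, then $f^{h(M\ltimes H)}$ is an equivalence.
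\end{proposition}
\begin{proof}
A point of $(X')^{hG}$ is a $G$-map $*\to X'$. The pullback of $X$ along this map is an $F$-null $G$-space, and its homotopy fixed points form the fiber of $f^{hG}$ over the given point. So $f^{hG}$ is an equivalence by Lemma \ref{null}.

Now consider the monoid $G'=(M\times\langle r\rangle)\ltimes H\cong M\ltimes G$. Multiplication $M\times\langle r\rangle\to M$ defines a homomorphism $G'\to M\ltimes H$, through which we regard $f$ as a $G'$-map. By (\ref{iterated}), the map $f^{hG'}\simeq(f^{hG})^{hM}$ is an equivalence. The homomorphism has a section, so $f^{h(M\ltimes H)}$ is a retract of $f^{hG'}$ and is an equivalence as well.
\end{proof}

\section{The proofs of the main theorems}\label{proofsection}

\subsection{The proofs of Theorems \ref{main} and \ref{thetatheorem}}

\begin{proof}[Proof of Theorem \ref{thetatheorem}]
Part (i) is Corollary \ref{telescope}. Part (ii) follows by applying Proposition \ref{fixedpoints} to any element $r\geq2$ of $M$.
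\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $\SE(\C)^{h\T}$ is the union of those components of $L(\iota\E)^{h\T}$ whose underlying points lie in $\SE(\C)$. By Lemmas \ref{loops} and \ref{retracts}, the constant loops give an $N$-equivariant equivalence $\iota\C^\natural\to\SE(\C)^{h\T}$, where $N$ acts trivially on the source. Theorem \ref{thetatheorem} and (\ref{iterated}) now give natural equivalences
\[
\Bcy(\C)^{h(M\ltimes\T)}\xr{\sim}(\SE(\C)^{h\T})^{hM}\xl{\sim}(\iota\C^\natural)^{hM}=\Map(BM,\iota\C^\natural).\qedhere
\]
\end{proof}

\begin{remark}
The constant functors $Z_k\to\C$ define a map $\iota\C\to\Bcy(\C)^{h(N\ltimes\T)}$, the counterpart in our model of the non-stable cyclotomic trace of \cite{AMR}. A constant functor is its own reflection. Under Theorem \ref{main}, this map therefore corresponds to $\iota\C\to\iota\C^\natural$ followed by the inclusion of the constant maps.
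\end{remark}

\begin{proof}[Proof of Corollary \ref{criterion}]
We may replace the morphism spaces of $\C$ by the realizations of their singular complexes. The simplicial Yoneda embedding then gives a functor of topological categories $\C\to\C'$ that models $\C\to\C^\natural$. Let $w\C'$ be the subcategory of homotopy invertible morphisms.

The functors $\C\to\C'\leftarrow w\C'$ induce equivalences on $\iota(-)^\natural$. By Theorem \ref{main} they induce equivalences on the source of (\ref{Schmap}). The map $B\C\to B\C'$ is an equivalence by Quillen's Theorem A, since a retract of a representable presheaf has contractible colimit. For the groupoid-like category $w\C'$, the map (\ref{Schmap}) is an equivalence by \cite[Theorem 1]{Sch}.

By naturality, the map (\ref{Schmap}) for $\C$ is therefore equivalent to
\[
\Map(BN,Bw\C')\to\Map(BN,B\C').
\]
This is an equivalence if $Bw\C'\to B\C'$ is one. The converse holds because the latter map is a retract of the former.
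\end{proof}

\begin{example}\label{ordinals}
Let $\C$ be the monoid of ordinals less than $\omega^\omega$ under addition. Its only idempotent and its only unit is $0$, so $\iota\C^\natural$ is contractible. For any $\alpha$ and $\beta$ we have $\alpha+\omega^n=\omega^n=\beta+\omega^n$ for large $n$, so $\C$ is cofiltered and $B\C$ is contractible. Thus (\ref{Schmap}) is an equivalence, although $\C$ is not a group.
\end{example}

\subsection{The proof of Theorem \ref{sharp}}
We need a criterion for homotopy $\T$-fixed points to have higher homotopy.

\begin{lemma}\label{Extlemma}
Let $X$ be a based $\T$-space such that $\pi_i(X^{h\T})=0$ for all large $i$. Then $\Ext(\Q,\pi_mX)=0$ for all large odd $m$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the class of based $\T$-spaces $A$ such that $\Map_*(A,X)^{h\T}$ is contractible. It is closed under equivalences and colimits. For large $n$ it contains $S^n$ with the trivial action, and hence also the rational sphere $S^n_\Q$, which is a telescope of copies of $S^n$.

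Let $n$ be large and odd, and let $S^{\mathbb C}$ be the one-point compactification of the standard representation of $\T$. The space $S^n_\Q\wedge S^{\mathbb C}$ is a $K(\Q,n+2)$, so its space of based self-equivalences is homotopy discrete. It is therefore equivalent to $S^{n+2}_\Q$ with the trivial action, and belongs to $\mathcal A$. The cofiber sequence
\[
S^n_\Q\to S^n_\Q\wedge S^{\mathbb C}\to S^{n+1}_\Q\wedge\T_+
\]
shows that the last term belongs to $\mathcal A$. This means that $\Map_*(S_\Q^{n+1},X)$ is contractible. By the Milnor sequence, its group of components contains $\Ext(\Q,\pi_{n+2}X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $a\geq1$, let $\Pi_a=\{1,x,\dots,x^a,0\}$ be the monoid with zero in which $x^{a+1}=0$. Inverting $1$ gives the representable presheaf, and inverting any other element gives the terminal presheaf. Neither has nontrivial automorphisms, so $\SE(\Pi_a)$ is equivalent to two points. The same holds for $\SE(\Pi_a)^{hH}$ and for $\iota\Pi_a^\natural$.

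Suppose that $H$ is finite of order $a$. Since $\Pi_a$ is commutative, multiplying the entries of a simplex gives a map from $\Bcy(\Pi_a)$ to the discrete set $\Pi_a$. The images under $F_a$ of the vertices $1$, $x$, and $0$ are fixed by $H$, and they lie over $1$, $x^a$, and $0$. So $\Bcy(\Pi_a)^{hH}$ has at least three components.

Now let $H=\T$ and $\Pi=\Pi_1$. Let $U_\bullet\subseteq\Bcy_\bullet(\Pi)$ be the cyclic subset of tuples with at least one entry $0$, let $U$ be its realization, and put $X=\Bcy(\Pi)/U$. We claim that $U$ is contractible.

It has one vertex, and a $2$-simplex $(b,c,d)$ gives the relation $[b,cd]=[db,c][bc,d]$ in its fundamental group. The simplices $(0,c,0)$ show that $[0,c]=1$, and the simplices $(b,0,0)$ then show that $[b,0]=1$. So $U$ is simply connected. The homology of $\Bcy(\Pi)$ is the Hochschild homology of the monoid ring
\[
\Z[\Pi]\cong\Z\times\Z[x]/(x^2),
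\]
and the two projections induce the maps to the homology of a point and to the reduced homology of $X$. Hochschild homology preserves finite products of rings, so $\Bcy(\Pi)\to X$ is a homology isomorphism and $U$ is acyclic. This proves the claim, and it follows that $\Bcy(\Pi)^{h\T}\simeq X^{h\T}$.

As in \cite{HM}, the based space $X$ splits as a wedge according to the number $m$ of entries equal to $x$. For $m\geq1$, the $m$th summand has two non-degenerate simplices apart from the base point: $(x,\dots,x)$ in dimension $m-1$ and $(1,x,\dots,x)$ in dimension $m$. The boundary of the second is $1+(-1)^m$ times the first. For odd $m\geq3$ the summand is therefore equivalent to $S^{m-1}\vee S^m$, and $\Z$ is a direct summand of $\pi_mX$. Since $\Ext(\Q,\Z)\neq0$, Lemma \ref{Extlemma} shows that $X^{h\T}$ has nonzero homotopy groups in arbitrarily high degrees.
\end{proof}

\end{document}
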